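\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Supp}{Supp}

\title{An explicit division of $p$-adic polytopes into simplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Darni\`ere's Monohedral Division Theorem extends any division of the
  frontier of a discrete polytope into simplexes to the polytope
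  itself, with prescribed bounds on the shapes of the new simplexes.
  We give a short proof of this theorem and of its counterpart over
  $p$-adically closed fields. All the simplexes are read off one
  explicit partition of the orthant into $2^m$ regions, which depends
  on the data through two constants only.
\end{abstract}

\section{Introduction}
\label{se:intro}

Let $(K,v)$ be a $p$-adically closed field \cite{PR84}, for instance a
finite extension of $\QQ_p$. We write $R$ for its valuation ring,
$\cZ$ for its value group and $\Gamma$ for $\cZ\cup\{+\infty\}$. This
section is informal; the definitions are in
Sections~\ref{se:notation} and~\ref{se:p-adic}.

Darni\`ere \cite{Dar17} introduced polytopes in $\Gamma^m$ under the
name of ``largely continuous precells mod $N$''. They are cut out by
triangular systems of linear inequalities and congruences, and their
proper faces lie at infinity. The simplexes are the ``monohedral''
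ones, whose faces form a chain. His main result, the Monohedral
Division, starts from a polytope $A$ and a complex $\cD$ of simplexes
covering its frontier. It divides $A$ into simplexes with the
following properties.
\begin{description}
  \item[(Comp)] Together with $\cD$ they form a closed complex.
  \item[(Lift)] Each $D\in\cD$ is the facet of exactly one of them.
  \item[(Shape)] That simplex stays as close to $D$ as a given
    definable function demands.
\end{description}
Pulled back to $K^m$, this becomes the Monotopic Division, a tool in
the triangulation of $p$-adic semi-algebraic sets \cite{Dar19}.

The proof in \cite{Dar17}, the only one we know of, removes the facets
of $A$ one at a time. Each removal rests on a long lemma, proved by a
second induction, whose hardest case divides the base of the polytope
twice and constructs an affine minorant in between. We prove the same
two theorems by writing down all the simplexes at once. The only
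substantial outside result we use is that Presburger functions are
piecewise affine \cite{Clu03}; no result of \cite{Dar17} is assumed.

Section~\ref{se:faces} describes the limit of an affine map along a
face, and Section~\ref{se:bound} adds linear estimates. The Monohedral
Division (Theorem~\ref{th:mono}) is proved in
Section~\ref{se:division}, and the Monotopic Division
(Theorem~\ref{th:p-adic}) in Section~\ref{se:p-adic}.

\paragraph{Monohedral division.}

We split the non-negative orthant of $\cZ^m$ into regions $U_J$, one
for each set $J$ of indices. On $U_J$ the coordinates outside $J$ are
comparable with each other and much larger than those in $J$ (see
Figure~\ref{fi:regions}). If $D\in\cD$ has its finite coordinates in
$J$, and $\pi_J$ sends the other coordinates to $+\infty$, the simplex
with facet $D$ is just
\[
  C_D=A\cap U_J\cap\pi_J^{-1}(D).
\]
What remains of $A$ is a single closed simplex. It plays the part of
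the apex when a real polytope is divided into cones over its frontier.

The difficulty is to make $C_D$ a \emph{single} precell, with one
lower and one upper bound for each coordinate. So we read the
coordinates in order, keeping a wide gap between the small and the
large ones. The next coordinate is compared with a threshold in the
middle of this gap, on a logarithmic scale, and one half of the gap
survives whatever the outcome. Every bound that $A$ or $D$ imposes on
this coordinate lies uniformly on one side of the threshold. This
decides which inequalities are redundant.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=.7]
    \fill[gray!50] (0,0)--(2,0)--(2,2.4)--(0,1)--cycle;
    \fill[gray!28] (2,0)--(8,0)--(8,1.6)--(2,.4)--cycle;
    \fill[gray!10] (2,.4)--(8,1.6)--(8,5.2)--(6,5.2)--(2,2.4)--cycle;
    \fill[gray!28] (0,1)--(6,5.2)--(0,5.2)--cycle;
    \draw (0,1)--(6,5.2) (2,0)--(2,2.4) (2,.4)--(8,1.6);
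    \draw[->] (0,0)--(8.4,0) node[right]{$a_1$};
    \draw[->] (0,0)--(0,5.6) node[above]{$a_2$};
    \node at (1,.8) {$U_{\{1,2\}}$};
    \node at (6.5,.55) {$U_{\{2\}}$};
    \node at (5.5,2.9) {$U_\emptyset$};
    \node at (1.7,4) {$U_{\{1\}}$};
    \node[below] at (2,0) {\small $4t^2\beta$};
    \node[right] at (8,1.6) {\small $a_2=a_1/2t$};
    \node[above] at (6,5.2) {\small $a_2=t(\beta+a_1)$};
  \end{tikzpicture}
  \caption{The four regions when $m=2$ (not to scale).}
  \label{fi:regions}
\end{figure}

Several ideas come from \cite{Dar17}, which we cite with the numbering
of its arXiv version. These are the study of faces by translations
(Lemma~3.2 and Propositions~3.3 and~3.5 there), the linear majorant
(Proposition~4.1), the thickening of $D$ by pulling back its
boundaries and capping them with a slowly growing affine map
(Lemma~5.1), and the passage to $K^m$ (Section~6). Halving a gap is a
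variant of the familiar pigeonhole search for an empty range of
scales, and our Lemma~\ref{le:closure} is a Presburger form of the
\L ojasiewicz inequality. The new ingredients are the regions $U_J$
and Lemma~\ref{le:cone}.

\section{Notation, definitions}
\label{se:notation}

The notions recalled here are those of \cite{Dar17}. We put
$[m]=\{1,\dots,m\}$, and the word ``integer'' always refers to an
element of $\ZZ$.

The group $\cZ$ is a $\ZZ$-group: it is elementarily equivalent to
$\ZZ$ in the Presburger language $\{0,1,+,\leq,(\equiv_n)_{n\geq1}\}$.
In particular, a non-empty definable subset of $\cZ$ which is bounded
below (above) has a least (greatest) element. Let $\cQ$ be the
divisible hull of $\cZ$. We give $\Omega=\cQ\cup\{+\infty\}$ the order
topology, $\Gamma$ the induced topology and $\Gamma^m$ the product
topology. The {\bf frontier} $\partial A$ of a set $A$ is the closure
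of $\overline A\setminus A$. The set of points of $\cZ^m$ with
non-negative coordinates is denoted by $P_m$.

The {\bf support} of $a\in\Gamma^m$ is
$\Supp a=\{i: a_i\neq+\infty\}$. A set has support $J$ if all its
points do. For $J\subseteq[m]$, the continuous map
$\pi_J:\Gamma^m\to\Gamma^m$ replaces the coordinates outside $J$ by
$+\infty$, and
\[
  \Delta_J(a)=\min\{a_i: i\notin J\}\qquad(\min\emptyset=+\infty).
\]
A point $b$ with support $J$ has a basis of neighbourhoods consisting
of the sets $\{a:\pi_J(a)=b,\ \Delta_J(a)\geq\delta\}$ with
$\delta\in\cZ$. Hence the points with a given support form a discrete
set.

The {\bf faces} of $A\subseteq\Gamma^m$ are the non-empty sets of the
form
\[
  F_J(A)=\{b\in\overline A:\Supp b=J\}.
\]
If $A$ has a support, it is one of its own faces and $\partial A$ is
the union of the other ones, the {\bf proper} faces. We order faces by
$B\leq B'$ if $B\subseteq\overline{B'}$. The maximal proper faces are
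the {\bf facets}, and $A$ is {\bf monohedral} if its faces form a
chain. A {\bf complex} is a finite family of pairwise disjoint sets in
which the closures of any two members meet in the union of their
common faces. It is {\bf closed} if every face of a member is a
member.

\begin{remark}\label{re:complex}
  Consider a finite family of pairwise disjoint sets, each having a
  support. If it contains the faces of its members, it is a closed
  complex, because two faces which meet are then equal. If it is a
  complex with closed union, it is a closed complex. Indeed, a point
  of a face $F$ of a member $A$ belongs to some member $B$. It then
  lies in a common face of $A$ and $B$, which forces $F=B$.
\end{remark}

A subset of $\Gamma^m$ is {\bf definable} if, for each $J$, its points
with support $J$ form a Presburger definable subset of $\cZ^J$, with
parameters allowed. A map $g$ with values in $\cQ$ is definable if
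$ng$ is $\cZ$-valued and has a definable graph for some integer
$n\geq1$. A map on a set with support $J$ is {\bf affine} if it is
identically $+\infty$, or if it has the form
$a\mapsto\alpha_0+\sum_{i\in J}\alpha_ia_i$ with $\alpha_0\in\cQ$ and
$\alpha_i\in\QQ$. In the latter case we call it {\bf finite}. The
following is part of \cite[Theorem~1]{Clu03}.

\begin{theorem}[Cluckers]\label{th:cluckers}
  The domain of a definable map $g:X\subseteq\cZ^m\to\cZ$ is a finite
  union of definable sets on each of which $g$ is affine.
\end{theorem}

A map $\varphi:A\to\Omega$ is {\bf largely continuous} if it has a
continuous extension $\bar\varphi:\overline A\to\Omega$. For
$m\geq1$, deleting the last coordinate of a tuple $a$ gives its {\bf
socle} $\widehat a$, and $\widehat A=\{\widehat a:a\in A\}$. The {\bf
fibre} of $A$ above $x$ is $\{z:(x,z)\in A\}$.

Fix an $m$-tuple $N$ of positive integers. The {\bf largely continuous
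precells mod $N$} are defined by induction on $m$. For $m=0$ the only
one is $\Gamma^0$. For $m\geq1$ they are the sets $A\subseteq\Gamma^m$
having a support, whose socle $X$ is a largely continuous precell mod
$\widehat N$, and which satisfy the following condition: among the
points with that support, $A$ consists of the $(x,z)$ such that
\[
  x\in X,\qquad \mu(x)\leq z\leq\nu(x),\qquad z\equiv\rho\ [N_m].
\]
Here $\mu,\nu:X\to\Omega$ are non-negative, largely continuous affine
maps, $\rho$ is an integer with $0\leq\rho<N_m$, and the congruence is
void if $z=+\infty$. We call $\mu,\nu$ the {\bf boundaries} and
$(\mu,\nu,\rho)$ a {\bf presentation} of $A$. Note that the fibre
above each $x\in X$ is required to be non-empty. No other kind of
precell occurs below, so we simply say {\bf precell}.

By continuity, every $(y,z)\in\overline A$ satisfies
\begin{equation}\label{eq:limit}
  y\in\overline X,\qquad \bar\mu(y)\leq z\leq\bar\nu(y),\qquad
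  z\equiv\rho\ [N_m].
\end{equation}

\section{Faces and projections}
\label{se:faces}

We need one fact about faces: each of them is reached from the whole
precell along a single direction.

\begin{proposition}\label{pr:ray}
  Let $A\subseteq P_m$ be a precell and $B=F_J(A)$ a face of $A$.
  \begin{enumerate}
    \item
      There is $u\in\NN^m$, with $u_i=0$ exactly when $i\in J$, such
      that $a+nu\in A$ for all $a\in A$ and all $n\geq0$ in $\cZ$.
    \item
      We have $B=\pi_J(A)$. If $\varphi$ is a non-negative, largely
      continuous affine map on $A$, then either $\bar\varphi=+\infty$
      on $B$, or $\varphi$ is finite and
      $\varphi=\bar\varphi\circ\pi_J$ on $A$.
  \end{enumerate}
\end{proposition}

\begin{proof}
We first deduce (2) from (1). As $n\to+\infty$ in $\cZ$, the point
$a+nu$ tends to $\pi_J(a)$, so $\pi_J(A)\subseteq B$. Conversely, the
points of $A$ near $b\in B$ project onto $b$. If $\varphi$ is finite,
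then $\varphi(a+nu)=\varphi(a)+n\varphi'$ for a rational {\bf slope}
$\varphi'$ independent of $a$, and $\varphi'\geq0$ since
$\varphi\geq0$. If $\varphi=+\infty$, put $\varphi'=+\infty$. Then
$\bar\varphi(\pi_J(a))$ equals $\varphi(a)$ if $\varphi'=0$, and
$+\infty$ if $\varphi'>0$. This gives (2).

We prove (1) by induction on $m$, the case $m=0$ being trivial. Let
$(\mu,\nu,\rho)$ be a presentation of $A$, and pick $(y,z)\in B$. The
induction hypothesis gives a vector $u'$ for the face of $\widehat A$
containing $y$. Along $u'$ the slopes satisfy $\mu'<+\infty$ and
$\mu'\leq\nu'$, because $\mu$ is finite and $\mu\leq\nu$. If $m\in J$,
then $\bar\mu(y)<+\infty$ by (\ref{eq:limit}), so $\mu'=0$; put $c=0$.
If $m\notin J$, then $\bar\nu(y)=+\infty$, so $\nu'>0$; choose a
rational $c>0$ with $\mu'\leq c\leq\nu'$. In both cases take
$u=q\cdot(u',c)$, where $q\geq1$ is an integer with $qc\in N_m\ZZ$.
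Adding $nu$ preserves the congruence, and it preserves both
inequalities since $\mu'\leq c\leq\nu'$.
\end{proof}

\section{Bounding functions}
\label{se:bound}

From now on $t\geq1$ is an integer and $\beta\geq1$ is an element of
$\cZ$. For $a\in\Gamma^m$ with non-negative coordinates we put
\[
  \|a\|=\beta+\sum_{i\in\Supp a}a_i .
\]
A statement holds {\bf for large $(t,\beta)$} if there are $t_0\in\NN$
and $\beta_0\in\cZ$ such that it holds whenever $t\geq t_0$ and
$\beta\geq\beta_0$. Finitely many such statements hold simultaneously
for large $(t,\beta)$.

\begin{lemma}\label{le:growth}
  Let $g$ be a definable map from a subset of $\overline{P_m}$ to
  $\cQ$. For large $(t,\beta)$ we have $g(a)\leq t\|a\|$ on the domain
  of $g$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:cluckers}, applied to each support, $g$ is given by
finitely many expressions $\alpha_0+\sum_i\alpha_ia_i$. Take $\beta$
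above every $\alpha_0$, and $t$ above all the other coefficients.
\end{proof}

\begin{lemma}\label{le:closure}
  Let $S\subseteq P_m$ be definable and $J\subsetneq[m]$. For large
  $(t,\beta)$, every $a\in S$ with $\Delta_J(a)\geq t\|\pi_J(a)\|$
  satisfies $\pi_J(a)\in\overline S$.
\end{lemma}

\begin{proof}
For $b\in\pi_J(S)\setminus\overline S$, the map $\Delta_J$ is bounded
on $S\cap\pi_J^{-1}(b)$. Let $g(b)$ be its maximum there. The map $g$
is definable, so Lemma~\ref{le:growth} gives $g(b)+1\leq t\|b\|$ for
all such $b$.
\end{proof}

\begin{proposition}\label{pr:dicho}
  Let $X\subseteq P_m$ be a precell, $Y=F_H(X)$ a proper face, and
  $\varphi$ a non-negative, largely continuous affine map on $X$. For
  large $(t,\beta)$, one of the following holds.
  \begin{enumerate}
    \item
      $\varphi(x)=\bar\varphi(\pi_H(x))\leq t\|\pi_H(x)\|$ for all
      $x\in X$.
    \item
      $\bar\varphi=+\infty$ on $Y$, and
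      $\varphi(x)\geq\Delta_H(x)/t-\|\pi_H(x)\|$ for all $x\in X$.
  \end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\varphi$ is finite. By Proposition~\ref{pr:ray},
$Y=\pi_H(X)$ and there are two possibilities. If
$\varphi=\bar\varphi\circ\pi_H$, then $\bar\varphi$ is finite and
definable on $Y$, and Lemma~\ref{le:growth} gives (1). If
$\bar\varphi=+\infty$ on $Y$, let $S\subseteq P_{m+1}$ be the graph of
the integer part $\lfloor\varphi\rfloor:X\to\cZ$. Its closure misses
$Y\times\cZ$. So Lemma~\ref{le:closure}, applied to $S$ and
$H\cup\{m+1\}$, gives
$\Delta_H(x)<t\big(\|\pi_H(x)\|+\lfloor\varphi(x)\rfloor\big)$ on $X$.
This implies (2).
\end{proof}

\section{Monohedral division}
\label{se:division}

We define, by induction on $m$, a region
$U_J=U^m_J(t,\beta)\subseteq P_m$ for every $J\subseteq[m]$. For
$J\neq[m]$ we also define a linear form $r_J$, of the type
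$a\mapsto a_i/n$ with $i\notin J$ and $n$ a positive integer.

For $m=0$ put $U_\emptyset=P_0$. For $m\geq1$ let
$V_H=U^{m-1}_H(4t^2,\beta)$ be the regions in dimension $m-1$ for the
parameters $(4t^2,\beta)$, and let $s_H$ be their linear forms. The
{\bf thresholds} are
\[
  \tau_H(x)=\frac{s_H(x)}{2t}\quad\text{for }H\subsetneq[m-1],
  \qquad \tau_{[m-1]}(x)=t\|x\|.
\]
Write the points of $P_m$ as $(x,z)$ with $x\in P_{m-1}$, and put
\begin{align*}
  U_{[m-1]}&=\{(x,z): t\|x\|<z\},\\
  U_H&=\{(x,z): x\in V_H,\ \tau_H(x)<z\leq t\|x\|\}
    &&\text{for }H\subsetneq[m-1],\\
  U_{H\cup\{m\}}&=\{(x,z): x\in V_H,\ z\leq\tau_H(x)\}
    &&\text{for }H\subseteq[m-1].
\end{align*}
The forms $r_J(x,z)$ are respectively $z$, $\tau_H(x)$ and, when
$H\neq[m-1]$, $s_H(x)$.

\begin{lemma}\label{le:regions}
  The regions $U_J$ form a partition of $P_m$, and $\|a\|$ is bounded
  on $U_{[m]}$. For $J\neq[m]$ there is an integer $c\geq1$ such that
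  every $a\in U_J$ satisfies
  \[
    t\|\pi_J(a)\|\leq r_J(a)\leq\Delta_J(a)
    \qquad\text{and}\qquad \|a\|\leq c\,r_J(a).
  \]
\end{lemma}

\begin{proof}
The case $m=0$ is trivial, so let $m\geq1$. For $H\subsetneq[m-1]$ and
$x\in V_H$, the induction hypothesis gives
\begin{equation}\label{eq:gap}
  2t\|\pi_H(x)\|\leq\tau_H(x)\leq\Delta_H(x)/2t .
\end{equation}
Since $\Delta_H(x)$ is a coordinate of $x$, it follows that
\begin{equation}\label{eq:room}
  \tau_H(x)+\beta\leq t\|x\| .
\end{equation}
Hence the regions partition $P_m$. Let $a=(x,z)\in U_J$. The first two
inequalities are clear for $J=[m-1]$, and they follow from
(\ref{eq:gap}) for $J=H\subsetneq[m-1]$. For $J=H\cup\{m\}\neq[m]$ we
have
\[
  t\|\pi_J(a)\|=t\|\pi_H(x)\|+tz\leq 2t\,\tau_H(x)=r_J(a)
  \leq\Delta_H(x)=\Delta_J(a).
\]
Finally $\|a\|\leq 2z$ on $U_{[m-1]}$, while $\|a\|\leq(t+1)\|x\|$ on
all the other regions. So the upper bounds on $\|a\|$ follow from the
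induction hypothesis.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{le:cone}
  Let $A\subseteq P_m$ be a precell, and $D\subseteq\overline A$ a
  precell with support $J$. For large $(t,\beta)$ the set
  \[
    C=A\cap U_J\cap\pi_J^{-1}(D)
  \]
  is a precell, and $D\subseteq\overline C$ if $J\neq[m]$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $X$ and $E$
be the socles of $A$ and $D$, and let $(\mu,\nu,\rho)$ and
$(\mu_D,\nu_D,\rho_D)$ be presentations of $A$ and $D$. Put
$H=J\setminus\{m\}$ and $\tau=\tau_H$. Then $E$ is a precell with
support $H$, contained in $\overline X$. For large $(t,\beta)$ we have
$\beta\geq N_m$ and the following three properties.
\begin{enumerate}
  \item[(a)]
    Each finite map $\varphi$ among $\mu,\nu,\mu_D,\nu_D$ satisfies
    $\varphi+N_m\leq t\|\cdot\|$ on its domain. This is
    Lemma~\ref{le:growth}.
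  \item[(b)]
    The set $S=X\cap V_H\cap\pi_H^{-1}(E)$ is a precell, and
    $E\subseteq\overline S$ if $H\neq[m-1]$. This is the induction
    hypothesis, used with $(4t^2,\beta)$.
  \item[(c)]
    If $H\neq[m-1]$, each $\varphi\in\{\mu,\nu\}$ is of one of two
    kinds:
    \begin{description}
      \item[low:]
        $\varphi=\bar\varphi\circ\pi_H\leq\tau$ on $S$;
      \item[high:]
        $\bar\varphi=+\infty$ on $E$, and $\varphi\geq\tau+N_m$ on
        $S$.
    \end{description}
    These are the two cases of Proposition~\ref{pr:dicho}, combined
    with (\ref{eq:gap}). In the second case,
    $\varphi(x)\geq2\tau(x)-\|\pi_H(x)\|\geq\tau(x)+\|\pi_H(x)\|
    \geq\tau(x)+N_m$.
\end{enumerate}

We now give a presentation of $C$. Each of its boundaries will be
$+\infty$, a boundary of $A$, a boundary of $D$ composed with $\pi_H$,
or an affine map with non-negative coefficients. All these maps are
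non-negative, affine and largely continuous on the socle of $C$.

\paragraph{Case 1:} $J=[m-1]$.

Here $D=E\times\{+\infty\}$ and $E\subseteq X$, so $\nu=+\infty$ by
(\ref{eq:limit}). By (a), $C$ is the precell with socle $E$ and
presentation $(t\|\cdot\|+1,+\infty,\rho)$. Its closure contains $D$.

\medskip
In the two other cases the socle of $C$ is contained in $S$. We shall
check that the fibre above each $x\in S$ is non-empty. Note that if
$H\neq[m-1]$ and $x\in S$ tends to a point $y\in E$, then eventually
$\pi_H(x)=y$. Moreover $\tau(x)$ tends to $+\infty$, since
$\tau(x)=x_i/n$ for some $i\notin H$ and some integer $n\geq1$.

\paragraph{Case 2:} $J=H\subsetneq[m-1]$.

Again $D=E\times\{+\infty\}$, so $\nu$ is high by (\ref{eq:limit}).
Put $\nu^*=\min(\nu,t\|\cdot\|)$. By (a), $\nu^*$ equals $\nu$ if
$\nu$ is finite, and $t\|\cdot\|$ otherwise. By (c) and
(\ref{eq:room}), $\nu^*\geq\tau+N_m$ on $S$. The fibre of $C$ above
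$x\in S$ is defined by
\[
  \mu(x)\leq z,\qquad \tau(x)<z,\qquad z\leq\nu^*(x),\qquad
  z\equiv\rho\ [N_m].
\]
If $\mu$ is high, the second inequality is redundant and we get the
presentation $(\mu,\nu^*,\rho)$. The fibre contains the least element
of the fibre of $A$, since that element is at most
$\mu(x)+N_m\leq t\|x\|$.

If $\mu$ is low, the first inequality is redundant. The second one
means $\tau(x)+1/n\leq z$, so we get the presentation
$(\tau+1/n,\nu^*,\rho)$. The fibre is non-empty because the interval
$]\tau(x),\tau(x)+N_m]$ meets every class mod $N_m$.

In either case let $x\in S$ tend to $y\in E$, as (b) allows. The
points of $C$ above $x$ tend to $(y,+\infty)$, because $z>\tau(x)$.
Hence $D\subseteq\overline C$.

\paragraph{Case 3:} $J=H\cup\{m\}$.

Let $x\in S$ and $y=\pi_H(x)$. We claim that the fibre of $C$ above
$x$ is
\begin{equation}\label{eq:fibre}
  \{z: (y,z)\in D,\ z\leq\tau(x)\}.
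\end{equation}
We must show that $(x,z)\in A$ for every $z$ in this set. If
$H=[m-1]$, then $x=y$ and $D\subseteq A$, so this is clear. Otherwise,
(\ref{eq:limit}) gives $z\equiv\rho\ [N_m]$ and
$\bar\mu(y)\leq z\leq\bar\nu(y)$. So $\mu$ is low, and
$\mu(x)=\bar\mu(y)\leq z$. Moreover $z\leq\bar\nu(y)=\nu(x)$ if $\nu$
is low, and $z\leq\tau(x)\leq\nu(x)$ if $\nu$ is high. The claim
follows.

We have $t\|y\|\leq\tau(x)$, by (\ref{eq:gap}) or by the definition of
$\tau_{[m-1]}$. So (a) shows that the set (\ref{eq:fibre}) contains
the least element of the fibre of $D$ above $y$, and that it is this
whole fibre if $\nu_D$ is finite. Thus $C$ is the precell with socle
$S$ and presentation
\[
  (\mu_D\circ\pi_H,\ \nu_D\circ\pi_H,\ \rho_D)
  \ \text{ if $\nu_D$ is finite,}\qquad
  (\mu_D\circ\pi_H,\ \tau,\ \rho_D)\ \text{ otherwise.}
\]
Finally, suppose that $J\neq[m]$ and let $(y,z)\in D$. Then
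$y\in\overline S$ by (b), and (\ref{eq:fibre}) shows that $(x,z)\in C$
for all $x\in S$ close enough to $y$. Hence $D\subseteq\overline C$.
\end{proof}

\begin{theorem}[Monohedral Division]\label{th:mono}
  Let $A\subseteq\Gamma^m$ be a largely continuous precell mod $N$.
  Suppose that $\partial A$ is the union of a complex $\cD$ of
  monohedral largely continuous precells mod $N$, and let
  $f:\partial A\to\cZ$ be definable. Then $A$ has a finite partition
  $\cC$ into monohedral largely continuous precells mod $N$ such that:
  \begin{enumerate}
    \item
      $\cC\cup\cD$ is a closed complex;
    \item
      each $D\in\cD$ is a facet of exactly one member $C_D$ of $\cC$;
    \item
      $\Delta_J\geq f\circ\pi_J$ on $C_D$, where $J=\Supp D$.
  \end{enumerate}
  Moreover $D$ is the only facet of $C_D$, and $\cC$ has exactly one
  further member, which is closed.
\end{theorem}

\begin{proof}
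The coordinates outside $\Supp A$ equal $+\infty$ on $\overline A$.
Deleting them, along with the corresponding entries of $N$, affects
neither the precells in $\overline A$, nor their faces, nor the maps
$\Delta_J$. So we may assume that $A\subseteq P_m$.

Take $(t,\beta)$ large enough for Lemma~\ref{le:growth} applied to
$f$, for Lemma~\ref{le:closure} applied to $A$ and every
$J\subsetneq[m]$, and for Lemma~\ref{le:cone} applied to $A$ and every
$D\in\cD\cup\{A\}$. Let $\cC$ be the family of the precells
\[
  C_D=A\cap U_J\cap\pi_J^{-1}(D),\qquad
  D\in\cD\cup\{A\},\quad J=\Supp D.
\]

A point $a\in A$ lies in exactly one region $U_J$. If $J=[m]$, then
$a\in C_A$. Otherwise $\Delta_J(a)\geq t\|\pi_J(a)\|$ by
Lemma~\ref{le:regions}. So $\pi_J(a)\in\partial A$ by
Lemma~\ref{le:closure}, and $\pi_J(a)$ lies in exactly one $D\in\cD$.
Hence $\cC$ is a partition of $A$. The same inequality gives (3),
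since $t\|\cdot\|\geq f$ on $\partial A$.

The precell $C_A$ is bounded, hence closed. It has no proper face, and
so it is monohedral. For $D\in\cD$ with support $J$ we claim that
\[
  \overline{C_D}=C_D\cup\overline D .
\]
Lemma~\ref{le:cone} gives the inclusion $\supseteq$. Conversely, a
point $b\in\overline{C_D}\setminus C_D$ has an infinite coordinate. As
$a\in C_D$ tends to $b$, the quantity $\|a\|$ tends to $+\infty$, and
so does $\Delta_J(a)\geq\|a\|/c$ by Lemma~\ref{le:regions}. Hence
$b=\pi_J(b)=\lim\pi_J(a)\in\overline D$.

The proper faces of $C_D$ are therefore exactly the faces of $D$. So
$C_D$ is monohedral and its only facet is $D$, which gives (2).
Finally, $\partial A$ is closed, so $\cD$ contains the faces of its
members by Remark~\ref{re:complex}. Then so does $\cC\cup\cD$, and the
same remark gives (1).
\end{proof}

\begin{remark}
  The uniqueness in (2) comes here from the indexing of $\cC$. In a
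  facet by facet construction it needs separate attention, because two
  leftover precells may share a face. This happens in
  \cite[Lemma~5.1]{Dar17} for $A=\NN^2$ and the facet
  $\{+\infty\}\times\NN$: the precells called $V$ and $A^+$ there both
  have $\{(+\infty,+\infty)\}$ as a face.
\end{remark}

\section{Polytopes in $p$-adic fields}
\label{se:p-adic}

Fix an integer $M\geq1$, and let $Q_{1,M}$ be the subgroup of
$K^\times$ defined in \cite{CL12}. If $K$ is a finite extension of
$\QQ_p$ with uniformiser $\varpi$, it is
$\bigcup_{k\in\ZZ}\varpi^k(1+\varpi^MR)$. We use only that it is a
semi-algebraic clopen subgroup with $v(Q_{1,M})=\cZ$. The set
$D^MR=R\cap(Q_{1,M}\cup\{0\})$ is then closed in $K$. Applying $v$
coordinatewise, we put for $A\subseteq\overline{P_m}$
\[
  A^\flat=\{x\in(D^MR)^m: v(x)\in A\}.
\]
A {\bf polytope mod $N$} in $(D^MR)^m$ is a set $A^\flat$ where $A$ is
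a precell. Its faces and facets are the sets $B^\flat$, for $B$ a face
or a facet of $A$, and its support is that of $A$. It is a {\bf
monotope} if $A$ is monohedral. Complexes of polytopes are defined as
in Section~\ref{se:notation}.

The map $v:(D^MR)^m\to\overline{P_m}$ is continuous, open and onto. So
$A\mapsto A^\flat$ commutes with closures and frontiers, and it
matches partitions, complexes and closed complexes on the two sides.
On $K^m$, the map $\pi_J$ replaces the coordinates outside $J$ by $0$,
and $w(x)=\min_iv(x_i)$.

As in \cite{Dar17}, we allow maps definable in any expansion
$(K,\cL)$ of the ring $K$ with the following two properties.
\begin{description}
  \item[(Ext)]
    If $h$ is a continuous definable map from a non-empty, closed and
    bounded subset of some $K^n$ to $K^\times$, then $v\circ h$
    attains a maximum.
  \item[(Pres)]
    If $X\subseteq K^n$ is definable, then $v(X)\subseteq\Gamma^n$ is
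    definable in the sense of Section~\ref{se:notation}.
\end{description}

\begin{theorem}[Monotopic Division]\label{th:p-adic}
  Let $S$ be a polytope mod $N$ in $(D^MR)^m$ whose frontier is the
  union of a complex $\cT$ of monotopes mod $N$ in $(D^MR)^m$. Let
  $\varepsilon:\partial S\to K^\times$ be definable in $(K,\cL)$, with
  $v\circ\varepsilon$ continuous on each proper face of $S$. Then $S$
  has a finite partition $\cU$ into monotopes mod $N$ in $(D^MR)^m$
  such that $\cU\cup\cT$ is a closed complex, each $T\in\cT$ is the
  facet of exactly one $U\in\cU$, and every $u$ in this $U$ satisfies
  \[
    w\big(u-\pi_J(u)\big)\geq v\big(\varepsilon(\pi_J(u))\big),
    \qquad\text{where }J=\Supp T.
  \]
\end{theorem}

\begin{proof}
Write $S=A^\flat$ and let $b\in\partial A$. The set $\{b\}^\flat$ is
non-empty, definable, closed and bounded. It lies in a proper face of
$S$, so $v\circ\varepsilon$ is locally constant on it. Hence the
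definable set
\[
  \big\{(s,y)\in\{b\}^\flat\times R: v(y)\leq v(\varepsilon(s))\big\}
\]
is closed and bounded, and $y$ does not vanish on it. By (Ext), $v(y)$
is bounded above on this set. The set contains $(s,\varepsilon(s))$
whenever $s\in\{b\}^\flat$ and $\varepsilon(s)\in R$, so
$v\circ\varepsilon$ is bounded above on $\{b\}^\flat$. By (Pres),
applied to the graph of $\varepsilon$, the formula
\[
  f(b)=\max\big\{v(\varepsilon(s)): s\in\{b\}^\flat\big\}
\]
therefore gives a definable map $f:\partial A\to\cZ$.

Apply Theorem~\ref{th:mono} to $A$, to $f$ and to the complex
$\{v(T):T\in\cT\}$. Let $\cC$ be the resulting partition, and put
$\cU=\{C^\flat:C\in\cC\}$. The assertions on complexes and facets
carry over from $\cC$. If $U\in\cU$ has facet $T$ with support $J$,
then for $u\in U$ we have
\[
  w\big(u-\pi_J(u)\big)=\Delta_J(v(u))\geq f\big(v(\pi_J(u))\big)
  \geq v\big(\varepsilon(\pi_J(u))\big). \qedhere
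\]
\end{proof}

\end{document}
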